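# Complete classification of multi-soliton solutions of the Sine-Gordon equation in any number of space dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract**

Multi-soliton solutions of the Sine-Gordon equation in (1+2) and (1+3) dimensions have been classified on the assumption that they have the Hirota form. This paper removes the assumption and the restriction on the dimension. It determines all solutions $u$ in (1+$n$) dimensions for which $e^{iu}$ is a quotient of finite sums of exponentials, with arbitrary complex coefficients and momentum vectors.

Every such solution is a Hirota solution whose momenta have a Gram matrix of rank at most two. Its amplitudes may depend on light-like variables orthogonal to all the momenta. Up to a Lorentz transformation, a real solution is (1+1)-dimensional, or static and planar, or a modulated planar structure that moves rigidly at the speed of light.

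In particular, the known constraint on triplets of momenta is not sufficient in (1+3) dimensions. An explicit four-soliton counterexample and the missing constraint are given.

# 1. Introduction

## 1.1 Open problems in more than one space dimension

The soliton solutions of the Sine-Gordon equation,

$$\partial_\mu\partial^\mu u+\sin u=0,\qquad \mu=0,1,\dots,n, \tag{1}$$

were found for $n=1$ by Hirota [1]. For $n=2$, three solitons can be superposed only if their momenta are linearly dependent [2]. In higher dimensions, the corresponding constraint is the vanishing of the Gram determinant of the three momenta [3,4].

Zarmi [5,6] classified the Hirota solutions for $n=2,3$. For $n=3$, Ref. [6] treats the triplet constraint as sufficient for any number of solitons. It obtains planar solutions, three-dimensional "branes" that move at the speed of light, and a residual class of "hybrids", whose clusters are assigned different velocities.

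Many further solutions contain arbitrary functions of a light-like variable [7-9]. Kaptsov [10] has recently lifted the planar Hirota solutions to (1+3) dimensions in this way. These works construct solutions. A completeness result, due to Liu and Wei [11], classifies the static planar solutions of finite Morse index.

Two questions are addressed here. Which sets of momenta actually yield a Hirota solution? Can a more general combination of exponentials, with different coefficients, additional terms or resonant momenta, yield a solution that the Hirota algorithm misses?

Section 1.2 reviews the facts needed about two variables, and Section 1.3 states the result. Section 2 associates a polytope of momenta with each solution. Sections 3-5 prove the result. Section 6 gives its consequences in Minkowski space.

## 1.2 Hirota solutions

### 1.2.1 Construction

For complex vectors $\lambda,\nu$, write

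$$e^\lambda=e^{\lambda_\mu x^\mu},\qquad \langle\lambda,\nu\rangle=-\lambda_\mu\nu^\mu,\qquad \Delta=-\partial_\mu\partial^\mu . \tag{2}$$

Then $\Delta e^\lambda=\langle\lambda,\lambda\rangle e^\lambda$. With $\phi=iu/2$, Eq. (1) becomes $\Delta\phi=\frac12\sinh2\phi$.

The Hirota functions are

$$\tau_N=\sum_{I\subset\{1,\dots,N\}}\ \prod_{j\in I}a_je^{p_j}\prod_{j<l\in I}A_{jl},\qquad \sigma_N=\tau_N\big|_{a_j\to-a_j}, \tag{3}$$

$$\langle p_j,p_j\rangle=1,\qquad A_{jl}=\frac{\langle p_j,p_l\rangle-1}{\langle p_j,p_l\rangle+1}. \tag{4}$$

Put $\phi_N=\log(\tau_N/\sigma_N)$. For real momenta and imaginary $a_j$, one has $\tau_N=f+ig$, which gives the usual form $u=4\tan^{-1}(g/f)$.

### 1.2.2 Properties in two variables

Suppose that $\langle\lambda,\lambda\rangle=\lambda_+\lambda_-$ for two linear forms $\lambda_\pm$. Then $\Delta=\partial_+\partial_-$, where $\partial_\pm e^\lambda=\lambda_\pm e^\lambda$. The momentum $p_j$ has components $(z_j,1/z_j)$, and $A_{jl}=(z_j-z_l)^2/(z_j+z_l)^2$.

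1) The Hirota functions obey the bilinear equations [1], which may be written as

$$\Delta\log\tau=\tfrac14\left(1-\sigma^2/\tau^2\right),\qquad \Delta\log\sigma=\tfrac14\left(1-\tau^2/\sigma^2\right). \tag{5}$$

These are algebraic identities in $z_j$ and $a_j$. Their difference is Eq. (1).

2) The equation has higher symmetries [12,13]. For each $m\ge0$, there is a polynomial $K_m(\phi)=\partial_+^{2m+1}\phi+(\text{nonlinear terms})$ in the $\partial_+$-derivatives of $\phi$ such that, for every solution $\phi$, the function $\psi=K_m(\phi)$ obeys

$$\Delta\psi=\psi\cosh2\phi. \tag{6}$$

3) On the Hirota solutions,

$$K_m(\phi_N)=\sum_j z_j^{2m+1}a_j\,\frac{\partial\phi_N}{\partial a_j}. \tag{7}$$

Indeed, both sides are power series in the $a_je^{p_j}$ that solve Eq. (6), with no constant term and the same linear terms. For generic $z_j$, no exponent $\nu$ of degree two or more has $\langle\nu,\nu\rangle=1$, so Eq. (6) fixes all remaining terms. The general case follows by continuity.

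## 1.3 Classification in (1+$n$) dimensions

An *exponential sum* is a finite sum $\sum c_\lambda e^\lambda$ with constant complex coefficients and complex exponents.

**Theorem.** *Let $n\ge1$, and let $u$ be a real or complex solution of Eq. (1) for which $e^{iu}$ is a quotient of exponential sums. Then, for some $N\ge0$,*

$$e^{iu}=\varepsilon\,(\tau_N/\sigma_N)^2,\qquad \varepsilon=\pm1, \tag{8}$$

*where Eq. (4) is taken with the scalar product $\varepsilon\langle\ ,\ \rangle$, and:*

*1) The Gram matrix $\langle p_j,p_l\rangle$ has rank at most two, and $\langle p_j,p_l\rangle\neq\pm1$ for $j\ne l$.*

*2) The amplitudes $a_j$ are nonzero quotients of exponential sums whose exponents are null, mutually orthogonal, and orthogonal to all the momenta.*

*Conversely, every such expression solves Eq. (1).*

The converse follows from Section 1.2.2. On the span of the momenta and of the exponents in the $a_j$, the quadratic form factors as $\lambda_+\lambda_-$, and $\partial_\pm a_j=0$. This is the known light-like modulation [7-10]. The case $\varepsilon=-1$ corresponds to $u\to u+\pi$.

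The new assertion is that there are no other solutions. Its proof does not use the signature of the metric, so it also covers the elliptic and ultrahyperbolic equations.

# 2. Analysis of the polytope of momenta

## 2.1 Notation

The exponents of a solution generate a free abelian group $\Lambda$ of finite rank $r$, which may exceed $1+n$. Distinct exponentials are linearly independent, so Eq. (1) is an identity between quotients of elements of $\mathbb C[\Lambda]$. This ring of Laurent polynomials has unique factorization, and its units are the monomials. A basis of $\Lambda$ turns its elements into entire functions on $\mathbb C^r$.

In Sections 2-5, $\Lambda$ is any such group, with any complex symmetric bilinear form. Define

$$\partial_\nu e^\lambda=\langle\nu,\lambda\rangle e^\lambda,\qquad \langle\nabla e^\lambda,\nabla e^\nu\rangle=\langle\lambda,\nu\rangle e^{\lambda+\nu}.$$

The *Newton polytope* of a sum is the convex hull of its exponents in $\Lambda\otimes\mathbb R$. The *truncation* to a face keeps the terms on that face. Newton polytopes add under multiplication. This gives a division rule:

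(D) If $h$ divides $g$, and the exponents of $g$ are among those of $h$, then $g/h$ is constant.

For a polytope $F$, let $W(F)\subset\Lambda\otimes\mathbb C$ be the span of its edge vectors. The *rank* of $F$ is the rank of the form on $W(F)$. The *radical* of $F$ consists of the vectors of $W(F)$ orthogonal to all of $W(F)$.

A *weight* is an injective additive map $\Lambda\to\mathbb R$. It orders the exponents. Each quotient of sums then expands into a series with finitely many terms below any bound. Its *order*, denoted $\mathrm{ord}$, is its lowest exponent. For every nonzero sum $h$, the series $\Delta\log h$ contains only positive exponents.

## 2.2 Derivation of the bilinear equations

The function $w=e^{iu}$ obeys

$$\Delta\log w=\tfrac12(w-1/w). \tag{9}$$

Let an irreducible sum $h$ occur in $w$ with power $m\ne0$. Along $h=0$, the right side has a pole of order $|m|$, and the left side has a pole of order at most two. Hence $|m|\le2$.

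Suppose that $|m|=1$. Then $h$ divides $\langle\nabla h,\nabla h\rangle$. Normalize $h$ to have a constant term. The vector field $\langle\nabla h,\nabla\,\cdot\,\rangle$ is tangent to $h=0$. Its derivative along itself is half the gradient of $\langle\nabla h,\nabla h\rangle$, which is proportional to the field on $h=0$. Its trajectories there are therefore straight. For $h=\sum c_\lambda e^\lambda$, this means that

$$\sum c_\lambda e^\lambda\exp(\rho\,\partial_\lambda h)=0\quad\text{on } h=0,\ \text{for all }\rho\in\mathbb C .$$

At a generic point of $h=0$, the terms for which $h$ divides $\partial_\lambda h$ must sum to zero separately. They include the constant term, so by (D) they are all the terms of $h$. Applying (D) again gives $\partial_\lambda h=0$ for every exponent $\lambda$ of $h$, because $\partial_\lambda h$ has no constant term. Thus $\Delta\log h=0$, and the left side of Eq. (9) has no pole along $h=0$. This is a contradiction.

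All the powers are therefore $\pm2$. After adjoining half of one exponent to $\Lambda$, one has $w=(\tau/\sigma)^2$ with $\tau,\sigma$ coprime. Eq. (9) becomes

$$\Delta\log\tau+\frac{\sigma^2}{4\tau^2}=\Delta\log\sigma+\frac{\tau^2}{4\sigma^2}. \tag{10}$$

The two sides have coprime denominators, so their common value is a sum. For every weight, Eq. (10) forces $\sigma^2/\tau^2=\pm1+(\text{higher terms})$. The common value thus has order zero for every weight, and equals a constant $\varepsilon/4$ with $\varepsilon=\pm1$.

If $\varepsilon=1$, this is Eq. (5). If $\varepsilon=-1$, Eq. (5) follows on replacing $\tau$ by $i\tau$ and the form by its negative.

## 2.3 Pairs and their faces

Call two nonzero sums that obey Eq. (5) a *pair*. Call the pair *reduced* if they are coprime.

1) The members of a pair have the same Newton polytope, $P$, because $\sigma/\tau=\pm1+(\text{higher terms})$ for every weight.

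2) The truncation of a pair to a face of $P$ is a pair. To see this, truncate the identity $4(\tau\Delta\tau-\langle\nabla\tau,\nabla\tau\rangle)=\tau^2-\sigma^2$ and its counterpart for $\sigma$.

3) Dividing a pair by its greatest common divisor $h$ gives a reduced pair, by Section 2.2 and property 1. Hence $\Delta\log h=0$. On an edge of the polytope of $h$ with direction $k$, this reads $\langle k,k\rangle(\log h_{\rm edge})''=0$, so $k$ is null. Each such edge is parallel to an edge of $P$.

4) In a reduced pair, a comparison of poles in Eq. (5) shows that neither member has a repeated factor. Moreover,

$$4\langle\nabla\tau,\nabla\tau\rangle=\sigma^2\quad\text{on }\tau=0, \tag{11}$$

and likewise with $\tau$ and $\sigma$ interchanged.

5) Consider Eqs. (3)-(4) with nonzero constant amplitudes and $\langle p_j,p_l\rangle\ne\pm1$ for $j\ne l$, whether or not they define a solution. No two momenta are parallel. The polytope of $\tau_N$ and $\sigma_N$ is the *zonotope* $\sum_j[0,p_j]$. Their truncations to an edge are monomial multiples of $1+ce^{p_j}$ and $1-ce^{p_j}$. A common divisor therefore has no edges, and $\tau_N,\sigma_N$ are coprime. Division by the term at any vertex gives Hirota functions again, with some $p_j$ reversed and with new amplitudes. These statements also hold over any field of constants containing $\mathbb C$.

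# 3. Solutions of rank at most two

**Proposition 1.** *A reduced pair with $\operatorname{rank}P\le2$ has the form $h\,(\tau_N,\pm\sigma_N)$, with $p_j\in W(P)$ and $\langle p_j,p_l\rangle\ne\pm1$ for $j\ne l$. The $a_j$, and $h$ up to a monomial, are quotients of sums with exponents in the radical of $P$. If $P$ has no null edge, one may take the $a_j$ constant and $h$ a monomial.*

## 3.1 Expansion in solitons

Move a vertex of $P$ to the origin, and replace $\Lambda$ by $\Lambda\cap W(P)$. Split $\Lambda=\Lambda_0\oplus\Lambda_1$, where $\Lambda_0$ is the intersection of $\Lambda$ with the radical. Write $\langle\lambda,\lambda\rangle=\lambda_+\lambda_-$, where the common kernel of $\lambda_\pm$ is the radical. The quotient field $\mathbb K$ of $\mathbb C[\Lambda_0]$ consists of constants for $\partial_\pm$, and $(\lambda_+,\lambda_-)$ is injective on $\Lambda_1$.

Regard $\tau,\sigma$ as sums over $\Lambda_1$ with coefficients in $\mathbb K$, and fix a weight. After a possible change of the sign of $\sigma$, the series $\phi=\log(\tau/\sigma)$ has only positive exponents.

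Starting from $N=0$, suppose that $\phi_N$ has been built from momenta $0<p_1<\dots<p_N$ and agrees with $\phi$ through order $p_N$. If $\phi\ne\phi_N$, let $2ae^p$ be the leading term of the difference. Both series solve the equation, so

$$\Delta(\phi-\phi_N)=(\phi-\phi_N)(1+\text{higher terms}).$$

Hence $\langle p,p\rangle=1$. Also $p_+\neq\pm z_j$, because $p\ne\pm p_j$. Adding a soliton with momentum $p$ and amplitude $a$ gives a $\phi_{N+1}$ that agrees with $\phi$ through order $p$.

All exponents lie in a semigroup with finitely many positive generators. If the process does not stop, the weights of the $p_j$ therefore tend to infinity, and $\phi_N\to\phi$ order by order.

## 3.2 The number of solitons is finite

The following use of a finite-dimensional space of symmetries is borrowed from the theory of finite-type solutions [14].

The poles of $K_m(\phi)$ lie on $\tau\sigma=0$. By Eqs. (6) and (11), a pole of order $l\geq1$ requires $l(l+1)=2$. Hence $\tau\sigma K_m(\phi)$ is a sum. Its exponents lie in $2P$, because $K_m(\phi)$ has non-negative order for every weight on $\Lambda$. The $K_m(\phi)$ thus span a finite-dimensional space, and there is a nontrivial relation $\sum b_mK_m(\phi)=0$.

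Put $Q(z)=\sum b_mz^{2m+1}$. If there were infinitely many solitons, there would be a first $j$ with $Q(z_j)\ne0$. By Eq. (7), $\sum b_mK_m(\phi_N)$ would have the leading term $2Q(z_j)a_je^{p_j}$ for all $N\ge j$. This contradicts the relation as $N\to\infty$.

Thus $\tau/\sigma=\tau_N/\sigma_N$ for some $N$. Both fractions are in lowest terms over $\mathbb K$, which gives the asserted form.

Finally, the coefficient of $\tau$ at a vertex of the zonotope comes from a face of $P$ parallel to the radical. If $P$ has no null edge, that face is a point and the coefficient is a monomial. Comparing adjacent vertices shows that each $a_j$ is a monomial, whose exponent can be absorbed into $p_j$. Then $h$ is a monomial as well. This proves Proposition 1.

# 4. Light-like edges

A truncation may acquire a common factor, and removing that factor could lower the rank. The next result excludes this.

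**Proposition 2.** *For a reduced pair, the direction $k$ of every null edge of $P$ lies in the radical of $P$.*

The proof magnifies the zeros of $\tau$ and $\sigma$ near the edge until they separate, and then compares residues.

## 4.1 Zeros near the edge

Take $k$ primitive, and write $\Lambda=\mathbb Zk\oplus\Gamma$. Move the edge to the line through $0$ and $k$. Choose a weight on $\Gamma$ that is positive on all terms off the edge. By Eq. (5), the truncations to the edge are $h(e^k)$ and $\pm h(e^k)$, where $h$ has a root $w_0\ne0$. Put $e^k=w_0e^s$. Then

$$\Delta=\Delta_\Gamma+2\partial_k\partial_s,$$

where $\Delta_\Gamma$ and $\partial_k$ act on the exponentials $e^\lambda$, $\lambda\in\Gamma$.

The series with exponents in $\Gamma\otimes\mathbb Q$ and finitely many terms below any bound form an algebraically closed field. (It is complete, with residue field $\mathbb C$ and divisible value group.) Factor $\tau$ and $\sigma$ over this field as Laurent polynomials in $e^k$. They have no common root, since they are coprime.

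A root $e^k=w_0+(\text{higher terms})$ corresponds to a value $s=z$ of positive order, which will be called a *small root*. For $s$ of positive order, each of $\tau,\sigma$ equals $\prod(s-z)$ over its small roots, times a series that begins with a nonzero constant.

## 4.2 Separation of the zeros

Consider finite series

$$\zeta=\sum_{j=1}^Jc_je^{\lambda_j},\qquad 0=\lambda_0<\lambda_1<\dots<\lambda_J,\quad c_j\ne0, \tag{12}$$

with two properties:

(a) The vectors $k_0=k$, $k_1=\lambda_1,\dots,k_J=\lambda_J$ are null and mutually orthogonal.

(b) For each $\lambda\le\lambda_J$, the sums $\tau$ and $\sigma$ have equally many small roots with $\mathrm{ord}(z-\zeta)=\lambda$. They also have the same positive number of small roots with $\mathrm{ord}(z-\zeta)>\lambda_J$.

The series $\zeta=0$ has both properties. Given any such $\zeta$, let $\delta$ be the least value of $\mathrm{ord}(z-\zeta)$ above $\lambda_J$, among the small roots of both sums. It is finite, because there is no common root.

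Substitute $s=\zeta+ve^\delta$. By (b),

$$\tau=e^\gamma\,(T(v)+\text{higher terms}),\qquad \sigma=e^\gamma\,(\tilde T(v)+\text{higher terms}), \tag{13}$$

with the same $\gamma$. At least one of the polynomials $T,\tilde T$ has a nonzero root. By symmetry, let it be $T$. Write

$$\log(e^{-\gamma}\tau)=\sum_{\lambda\ge0}L_\lambda(v)e^\lambda,$$

where $L_0=\log T$ and the other coefficients are rational.

Take derivatives at fixed $s-\zeta$, and set $c_0=-1$ and $\theta=v\,d/dv$. By (a),

$$\Delta=\Delta_\Gamma-2e^{-\delta}\frac{d}{dv}\sum_{j=0}^Jc_je^{\lambda_j}\partial_{k_j}, \tag{14}$$

where

$$\begin{aligned}\partial_\nu(Le^\lambda)&=\big[(\langle\nu,\lambda\rangle-\langle\nu,\delta\rangle\theta)L\big]e^\lambda,\\ \Delta_\Gamma(Le^\lambda)&=\big[(\langle\lambda,\lambda\rangle-2\langle\lambda,\delta\rangle\theta+\langle\delta,\delta\rangle\theta^2)L\big]e^\lambda .\end{aligned} \tag{15}$$

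The right side of Eq. (5) has no negative exponents. The coefficient of $e^{\lambda_j-\delta}$ therefore gives

$$\sum_{l\le j}c_l\langle k_l,\delta\rangle\,\big(\theta L_{\lambda_j-\lambda_l}\big)'=0 .$$

Since $(\theta\log T)'\not\equiv0$, induction on $j$ yields $\langle k_j,\delta\rangle=0$ for $0\le j\le J$. The second term of Eq. (14) then contributes nothing at exponent zero, and Eq. (5) gives

$$\langle\delta,\delta\rangle\,\theta^2\log T=\tfrac14\big(1-\tilde T^2/T^2\big), \tag{16}$$

together with the equation in which $T$ and $\tilde T$ are interchanged.

If $\langle\delta,\delta\rangle=0$, then $\tilde T=\pm T$. Append $ce^\delta$ to $\zeta$, where $c$ is a nonzero root of $T$. Properties (a) and (b) persist.

This step can be repeated only finitely often. At each stage, $\zeta$ is a common initial segment of a root of $\tau$ and a root of $\sigma$. There are finitely many such pairs of roots, and each pair shares only finitely many initial terms.

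Eventually, then, $\langle\delta,\delta\rangle\ne0$. Now $(T,\tilde T)$ is a pair in one non-null variable. Property 3 of Section 2.3 and Proposition 1 give

$$\tilde T/T=\pm(1-cv^l)/(1+cv^l),\qquad c\neq0,\quad l\in\mathbb Z\setminus\{0\}.$$

Let $v_0$ be a root of $1+cv^l$. With $v=v_0e^\rho$, one has $\tilde T^2/T^2=\coth^2(l\rho/2)$. Hence

$$\operatorname*{Res}_{v=v_0}\ \tilde T^2/T^2=4v_0/l^2\ne0 . \tag{17}$$

## 4.3 Comparison of residues

Put $\psi=\partial_k\phi$ and $\alpha=\partial_k\log\tau$. By Eq. (15), these series contain only exponents $\lambda$ with $\langle k,\lambda\rangle\ne0$, apart from a constant term in $\alpha$. Differentiating Eq. (5) gives

$$\Delta\psi=\psi\cosh2\phi,\qquad \Delta\alpha=\tfrac12(\sigma^2/\tau^2)\,\psi . \tag{18}$$

The part of Eq. (14) that lowers the order most is $2e^{-\delta}\partial_k\,d/dv$.

Suppose that $\psi\ne0$, with leading coefficient $\psi_*(v)$. The first of Eqs. (18) forces $\psi_*'=0$. By Eq. (17), the leading coefficient on the right side of the second equation then has a nonzero residue at $v_0$.

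Some coefficient of $\alpha$ must therefore have a pole at $v_0$. Let $\alpha_\nu(v)e^\nu$ be the first such term. The first singular coefficient of $\Delta\alpha$ has the same principal part as $2\langle k,\nu\rangle\alpha_\nu'$. The derivative of a rational function has no residue, which is a contradiction.

Thus $\partial_k\tau/\tau=\partial_k\sigma/\sigma$. By coprimality, $\tau$ divides $\partial_k\tau$. By (D), $\langle k,\lambda\rangle$ is the same for all exponents of $\tau$. This proves Proposition 2.

# 5. Absence of solutions of higher rank

**Proposition 3.** *Every reduced pair has $\operatorname{rank}P\le2$.*

Together with Section 2.2 and Proposition 1, this proves the Theorem.

## 5.1 Reduction to three or four dimensions

Take a counterexample with the least $d=\dim P$.

Every proper face has rank at most two. Indeed, by Proposition 2, removing the common factor of its truncation does not change its rank, and the remaining reduced pair has dimension less than $d$.

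If the radical of $P$ contained a nonzero vector, some facet would not be parallel to that vector, and would have the same rank as $P$. Hence the form is nondegenerate on $W(P)$, and $P$ has no null edges. A facet has rank at least $d-2$, so $d=3$ or $d=4$.

All truncations are now reduced. By Proposition 1, each proper face is a zonotope and carries a Hirota pair with constant amplitudes. Three classical facts about polytopes will be used [15]:

- Every three-dimensional polytope has a two-dimensional face with at most five edges.
- A polytope whose two-dimensional faces are all centrally symmetric is a zonotope.
- In a $d$-dimensional zonotope, any $d-1$ independent edge directions are parallel to a facet.

Hence $P$ is a zonotope, and has a face $G$ that is a parallelogram. Put a vertex of $G$ at the origin. After normalization, the truncation to $G$ is

$$\tau_G,\ \sigma_G=1\pm E_1\pm E_2+t_{12}^2E_1E_2,\qquad E_j=a_je^{p_j},\quad t_{12}=\frac{z_1-z_2}{z_1+z_2}. \tag{19}$$

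The plane $U=W(G)$ is nondegenerate. Let $\lambda_\pm$ be the components of the orthogonal projection of $\lambda$ on $U$.

If $d=4$, then $G$ lies in two facets, $F$ and $F'$. Both have rank two, so they determine the two null lines of $U^\perp$. Let $m(\lambda)$ and $m'(\lambda)$ be nonzero integral linear forms, non-negative on $P$, that vanish on $F'$ and $F$, respectively. If $d=3$, let $m=m'$ be such a form for the facet $G$.

In both cases $\langle\lambda,\lambda\rangle=\lambda_+\lambda_-+\kappa mm'$, with $\kappa\ne0$. Introduce complex variables $x,y,s,s'$, so that

$$e^\lambda=e^{\lambda_+x+\lambda_-y}S^mS'^{m'},\quad S=e^s,\quad S'=e^{s'},\qquad \Delta=\partial_x\partial_y+\kappa\,\partial_s\partial_{s'} . \tag{20}$$

The sums $\tau,\sigma$ are polynomials in $S,S'$, and reduce to Eq. (19) at $S=S'=0$.

## 5.2 The singular surface

Both functions in Eq. (19) vanish at $E_1=-E_2=1/t_{12}$. Translate such a point to $x=y=0$. There,

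$$\partial_x\tau_G=\partial_y\sigma_G=0,\qquad \partial_y\tau_G=-\frac{2(z_1+z_2)}{z_1z_2}\neq0,\qquad \partial_x\sigma_G=-2(z_1+z_2)\ne0 . \tag{21}$$

Near this point, $\tau=0$ is a graph $y=\xi(x,S,S')$, with $\xi$ holomorphic. Eq. (11) becomes

$$M\equiv\xi_x-\kappa\xi_s\xi_{s'}=\omega^2,\qquad \omega=\frac{i\sigma}{2\tau_y}\bigg|_{y=\xi}. \tag{22}$$

By Eq. (21), $\omega_0(x)=\omega(x,0,0)$ has a simple zero at $x=0$.

A second condition on $\xi$ is the compatibility condition of the Painlevé test [16], derived here in the form required. In the variables $\rho=y-\xi$, $x$, $s$, $s'$,

$$\Delta=-M\partial_\rho^2+(D-\kappa\xi_{ss'})\partial_\rho+\kappa\partial_s\partial_{s'},\qquad D=\partial_x-\kappa\xi_s\partial_{s'}-\kappa\xi_{s'}\partial_s .$$

Where $\omega\ne0$, one has $\phi=\log\rho+b_0+b_1\rho+b_2\rho^2+\cdots$. The orders $\rho^{-2}$, $\rho^{-1}$ and $\rho^0$ of the equation give

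$$e^{-2b_0}=-4M,\qquad b_1=\frac{\kappa\xi_{ss'}}{2M},\qquad Db_1-4Mb_1^2=\frac\kappa2(\log M)_{ss'} .$$

The coefficient $b_2$ cancels. Since $M_{ss'}=D\xi_{ss'}-\kappa(\xi_{ss}\xi_{s's'}+\xi_{ss'}^2)$, the last relation becomes

$$\xi_{ss'}\,DM=M_sM_{s'}+\kappa M\left(\xi_{ss}\xi_{s's'}-\xi_{ss'}^2\right). \tag{23}$$

By continuity, Eq. (23) holds throughout the neighborhood.

Let $S^a$ and $S'^b$ be the lowest positive pure powers in the Taylor series of $\xi$ in $S,S'$. Set $a$ or $b$ equal to $\infty$ if there is no such power.

**Claim.** *The series contains no term $\eta(x)S^jS'^l$ with $1\le j\le a$, $1\le l\le b$ and $(j,l)\ne(a,b)$.*

To prove this, take such a term with the least $j+l$. By symmetry, assume $j<a$. Work modulo $S^{j+1}$ and $S'^{l+1}$. Every $s$-derivative of $\xi$ or $M$ is then a multiple of $S^jS'^l$, and every $s'$-derivative is a multiple of $S'$. The right side of Eq. (23) vanishes, and the left side gives $jl\,\eta\,(\omega_0^2)'=0$. Hence $\eta=0$.

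## 5.3 Three dimensions

For $d=3$, only powers of $SS'$ occur, so $a=b=\infty$. By the Claim, $\xi$ is independent of $S$ and $S'$. Thus $\tau/\tau_G$ is holomorphic and nonzero near the origin. Interchanging $\tau$ with $\sigma$, and $x$ with $y$, gives the same for $\sigma/\sigma_G$.

Therefore $\phi-\log(\tau_G/\sigma_G)$ is holomorphic there. It is not identically zero, because both pairs are reduced and $P\ne G$. Its leading term $\psi(x,y)(SS')^j$ obeys

$$\psi_{xy}+\kappa j^2\psi=\frac{\tau_G^4+\sigma_G^4}{2\tau_G^2\sigma_G^2}\,\psi . \tag{24}$$

By Eq. (21), $\tau_G$ and $\sigma_G$ are local coordinates, with linear parts proportional to $y$ and $x$. Hence $\psi=\tau_G^2\sigma_G^2\chi$, with $\chi\not\equiv0$ holomorphic.

Let $\chi$ vanish to order $l\ge0$ at the origin. Then $\psi_{xy}$ vanishes to order exactly $l+2$, whereas the other terms of Eq. (24) vanish to order at least $l+4$. This is impossible.

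## 5.4 Four dimensions

**The two facets are three-soliton solutions.** Write the Hirota pairs on $F$ and $F'$ with the origin as base vertex. Let $q$ and $q'$ be momenta of $F$ and $F'$, respectively, other than $p_1,p_2$. Denote their projections on $U$ by $(z,1/z)$ and $(z',1/z')$.

For $j=1,2$, the vectors $p_j,q,q'$ are independent edge directions. They are parallel to a facet, so their Gram determinant vanishes. As a quadratic in $\langle q,q'\rangle$, this determinant has the roots

$$\frac12\left(\frac z{z'}+\frac{z'}z\right),\qquad \frac12\left(\frac{zz'}{z_j^2}+\frac{z_j^2}{zz'}\right).$$

The actual scalar product differs from the first root by $\frac12\kappa\,m(q)m'(q')\ne0$. It therefore equals the second root, for both values of $j$. Since $z_1^2\ne z_2^2$, it follows that $(zz')^2=(z_1z_2)^2$.

Thus $q'$ determines $z^2$. Distinct momenta of $F$ have distinct values of $z^2$, so $q$ is unique. The same holds for $q'$.

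**Both facets displace the singular surface.** Put $t_j=(z_j-z)/(z_j+z)$. By Eq. (3),

$$\tau\big|_{S'=0}=\tau_G+c\,e^q\left(1+t_1^2E_1+t_2^2E_2+t_{12}^2t_1^2t_2^2E_1E_2\right),\qquad c\ne0 .$$

Using $t_{12}=(t_1-t_2)/(1-t_1t_2)$, the bracket at $x=y=0$ equals

$$(1-t_1t_2)(1+t_1)(1+t_2)=\frac{8zz_1z_2(z_1+z_2)}{(z_1+z)^2(z_2+z)^2}\ne0 .$$

The same calculation applies to $F'$. Hence $a=m(q)$ and $b=m'(q')$. By the Claim, modulo $S^{a+1}$ and $S'^{b+1}$,

$$\xi=\xi_0+\xi_1S^a+\xi_2S'^b+\xi_3S^aS'^b,\qquad \xi_1(0)\,\xi_2(0)\ne0 . \tag{25}$$

By Eq. (22), $\omega$ has an expansion of the same form, with holomorphic coefficients $\omega_0,\dots,\omega_3$.

**The two displacements are incompatible.** The coefficients of $S^aS'^b$ in Eqs. (22) and (23) give

$$\xi_3'=\kappa ab\,\xi_1\xi_2+2\omega_1\omega_2+2\omega_0\omega_3, \tag{26}$$

$$2\omega_0'\,\xi_3=\omega_0\left(4\omega_1\omega_2+\kappa ab\,\xi_1\xi_2\right). \tag{27}$$

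As $\omega_0$ has a simple zero at $x=0$, Eq. (27) implies that $\xi_3=0$ and $2\xi_3'=4\omega_1\omega_2+\kappa ab\,\xi_1\xi_2$ there. At the same point, Eq. (26) gives $2\xi_3'=4\omega_1\omega_2+2\kappa ab\,\xi_1\xi_2$.

Hence $\xi_1(0)\xi_2(0)=0$, contrary to Eq. (25). This completes the proof of Proposition 3 and of the Theorem.

# 6. Soliton solutions in (1+3) and higher dimensions

## 6.1 The constraint on the momenta

Consider Eqs. (3)-(4) with nonzero constant amplitudes and $\langle p_j,p_l\rangle\ne\pm1$ for $j\ne l$. The following statements are equivalent:

1) The Hirota formula solves Eq. (1) for one choice of the amplitudes.

2) It solves Eq. (1) for every choice.

3) The Gram matrix of the momenta has rank at most two.

4) The Gram determinants of all triplets and of all quadruplets vanish.

Indeed, statement 1 gives a reduced pair, by Section 2.2 and property 5 of Section 2.3. Proposition 3 then gives statement 3, and Section 1.2.2 gives statement 2. Clearly 2 implies 1, and 3 implies 4. Finally, assume 4, and project the momenta orthogonally to the nondegenerate plane of $p_1,p_2$. The triplet conditions make the projections null, and the quadruplet conditions make them mutually orthogonal. This gives 3.

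In (1+3) dimensions, the additional constraint says that *any four momenta must be linearly dependent*.

**Example: the triplet constraint is not sufficient.** Take the real tachyonic momenta

$$p_j=\tfrac1{\sqrt8}\{1,\sqrt3\,\vec e_j\},\qquad \vec e_j=(1,1,1),\ (1,-1,-1),\ (-1,1,-1),\ (-1,-1,1). \tag{28}$$

Then $\langle p_j,p_j\rangle=1$, and $\langle p_j,p_l\rangle=-\frac12$ for $j\neq l$. Every triplet has Gram determinant $1-\frac34-\frac14=0$, while the quadruplet has determinant $-27/16$. (Quadruplets of this kind are classical in distance geometry [17].)

The failure can also be checked directly. All $A_{jl}$ equal $-3$. The coefficient of $\prod_ja_je^{p_j}$ in $\tau\Delta\tau-\langle\nabla\tau,\nabla\tau\rangle$ is

$$(-3)^6(-2)+4\,(-3)^3\cdot4+3\,(-3)^2\cdot6=-1728 ,$$

whereas its coefficient in $\tau^2-\sigma^2$ is zero. Each triplet thus yields a three-soliton solution, but the four-soliton formula does not solve Eq. (1). The existence statement in Section 4.2.2 of the preprint [6] must be restricted accordingly.

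## 6.2 Real solutions

Let $V\subset\mathbb C^{1+n}$ be spanned by the differences of the exponents of the reduced $\tau$. As at the end of Section 4.3, the derivative of $u$ along a complex vector vanishes identically exactly when that vector is orthogonal to $V$. For real $u$, the space $V$ is therefore the complexification of a real subspace of Minkowski space, of rank at most two.

Such a subspace is either nondegenerate, or the orthogonal sum of a light-like line and a space-like subspace. After a Lorentz transformation, every real solution covered by the Theorem is therefore of one of three types:

1) A Hirota solution that depends only on $t$ and $x^1$. Complex momenta, and hence breathers, are included.

2) A static Hirota solution that depends only on $x^1$ and $x^2$.

3) A solution of type 2 whose amplitudes are replaced by quotients of exponential sums in $t-x^3$. For $n=2$, this is a single soliton in $x^1$ whose amplitude depends on $t-x^2$.

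No new solutions of this class appear for $n>3$. A solution that depends on three independent coordinates is of type 3, and moves rigidly at the speed of light.

The hybrids of Ref. [6] therefore do not form a separate dynamical class. Those that solve Eq. (1), such as the example in Eq. (38) of that preprint, are of type 3. A planar cluster within such a solution can be assigned a different velocity only because it is invariant under additional translations.

## 6.3 Time-like momenta and scope of the result

The case $\varepsilon=-1$ contains the solutions with time-like momenta considered in Section 6 of Ref. [6]. A real time-like vector is not orthogonal to any nonzero real light-like vector. Real solutions with such momenta are therefore of type 1, in every dimension.

The hypothesis on $e^{iu}$ cannot simply be omitted. For example, the lifted solutions of Ref. [10] allow the directions of the solitons to vary with the light-like variable. The Theorem shows that, within quotients of exponential sums, only the amplitudes can vary.
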